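# Markov's Inequality with an Estimated Mean: Exact Bounds and Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_k(c)$ be the supremum of $\mathbb P(X_1+\dots+X_k<cX_0)$ over independent, identically distributed, nonnegative random variables. Outside trivial ranges of $c$, its value has been known only for $k\le 3$. We determine $S_k(c)$ exactly for every sufficiently large integer $c$ and every $k>c$, and on an interval to the right of each such integer. For arbitrary large $c$, we determine it up to $o(1/k)$, provided that $(k-c)/\log c\to\infty$. We apply these results to obtain the sharp form of Markov's inequality when the mean is estimated from a sample, and to show that the number of discontinuities of $S_k$ grows at least linearly in $k$.

**MSC classification:** 60E15, 60K05, 62G15

**Keywords:** Markov's inequality, extremal distributions, exchangeability, renewal function, distribution-free prediction

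## 1. Introduction

Comparisons between one observation and a total of others arise throughout probability and statistics. In prediction, a new observation is flagged when it exceeds a multiple of the sample mean. In studies of concentration, a firm is called large when it holds more than a fixed share of its market. Both events have the form
$$X_1+\dots+X_k<cX_0. \tag{1}$$
When the observations are nonnegative and i.i.d., with an otherwise unknown law, the best possible guarantee is the supremum $S_k(c)$ of the probability of (1).

Symmetry gives a first bound. At most $\lceil c\rceil$ of the $k+1$ observations can play the role of $X_0$ in (1), so $S_k(c)\le\lceil c\rceil/(k+1)$. For $c\le k$, this bound is sharp among exchangeable samples. It is generally not sharp among independent ones. Bellec and Fritz (2024) posed the problem of finding the true supremum for a family of inequalities that includes (1). Even the case $k=3$, $c=2$ was settled only recently, with a computer-generated certificate (Zaytsev and Bellec 2026).

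In this paper, we solve the problem for all large integer coefficients and all sample sizes. Theorem 1 shows that $S_k(c)$ is then the maximum of an explicit rational function of one variable. Nearly optimal laws put mass $q$ in a very narrow cluster and repeat the same pattern at ever smaller scales. Theorem 2 treats real coefficients, with an error of smaller order than one step of the symmetry bound.

These results measure what independence adds to exchangeability. For fixed $t>1$, the largest probability that a new observation exceeds $t$ times the mean of $k$ earlier ones is
$$\frac1t-(1+o(1))\sqrt{\frac{(t-1)\log k}{t^2k}}.$$
Under exchangeability, it is $1/t+O(1/k)$.

**Related Literature.** Bellec and Fritz (2024) give a convergent sequence of upper bounds for such problems, together with a self-similar construction. With an optimization due to V. Yu, the construction gives $S_3(2)\ge0.400695\ldots$, which they conjecture to be exact. The question also appears in Georgiev, Gómez-Serrano, Tao and Wagner (2025). Our lower bound is their construction, written for general $k$ and $c$. Our contribution is the upper bound.

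The closest work is Zaytsev and Bellec (2026). Using flag algebras, they prove the conjecture, determine $S_2$ and $S_3$ on several intervals, and certify eighteen discontinuities of $S_2$ and five of $S_3$. Their certificates enumerate the patterns of a small sample, so each applies to one fixed $k$. Some of their proofs use a fixed-point inequality for the unknown optimum, as does our last step. To our knowledge, no exact value with $k\ge4$ and $1<c<k$ was previously known.

Sharp inequalities for i.i.d. variables without moment assumptions include the 123 theorem of Alon and Yuster (1995). Saw, Yang and Mo (1984) prove a Chebyshev inequality with estimated moments, and Balinsky and Balinsky (2024) use the corresponding Markov inequality for conformal prediction. Both of these arguments use only exchangeability. Our proof starts from the classical bound on the renewal function for lifetimes that are new better than used in expectation (Barlow and Proschan 1975).

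**Outline.** Section 2 states the two theorems and explains the argument. Section 3 gives applications. Section 4 concludes. The proofs are in the Appendix.

## 2. The Largest Probability of Winning

### 2.1 Notation

Fix a real number $c\ge1$. Write $m=\lfloor c\rfloor$ and $f=c-m$. Let $k>m$ be an integer, and let $n=k+1$. In a sample $X_0,\dots,X_k$, observation $i$ *wins* if $\sum_{j\ne i}X_j<cX_i$. For a law $\mu$ on $[0,\infty)$, the expected number of winners in an i.i.d. sample is
$$V(\mu)=n\,\mathbb P(X_1+\dots+X_k<cX_0).$$
Let $\overline V=\sup_\mu V(\mu)=nS_k(c)$. For $q\in[0,1]$, let
$$\pi_j(q)=\binom kjq^j(1-q)^{k-j},\qquad \Pi_j(q)=\sum_{i\le j}\pi_i(q).$$

### 2.2 Integer Coefficients

**Theorem 1 (Exact Value of $S_k$).** *There is an absolute constant $m_0$ such that, for all integers $k>m\ge m_0$,*
$$S_k(m)=\max_{0<q\le1}\ \frac{q\left[\Pi_m(q)-\dfrac{\pi_m(q)}{m+1}\right]}{1-(1-q)^{k+1}}, \tag{2}$$
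*and*
$$S_k(c)=\max_{0<q\le1}\ \frac{q\,\Pi_m(q)}{1-(1-q)^{k+1}}\qquad\text{for all } c\in\left(m,\ m+\frac1{8m}\right]. \tag{3}$$

To interpret (2), suppose that each observation is close to $1$ with probability $q$ and negligible otherwise. An observation close to $1$ wins if fewer than $m$ others are close to $1$, and loses if more than $m$ are. When exactly $m$ others are, a suitably skewed cluster lets all but the smallest of these $m+1$ observations win. The denominator arises because the pattern restarts at a smaller scale when the cluster is empty. Once $c$ exceeds $m$, the smallest of the $m+1$ can win too, which gives (3).

Appendix A.5 contains the proof. The upper bound has three steps.

First, a law with many winners has a dominant scale. After rescaling and truncation, the relevant observations lie in a short interval around $1$.

Second, let $L$ be the number of these observations that fit below $cX_0$. The winning probability is essentially $\mathbb E\,\Pi_L(q)$. Wald's identity gives $\mathbb EL\le c$, so a supporting line of $\ell\mapsto\Pi_\ell(q)$ nearly gives the result. If $q$ is too large for that line to be valid, another line shows that the law is not optimal.

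Third, when these estimates are nearly tight, the law must be extremely concentrated. Every departure from the cluster then costs more than it gains. This recovers the term $\pi_m/(m+1)$ and excludes any gain from interactions between scales.

**Remark 1.** At $(k,m)=(3,2)$, the right-hand sides of (2) and (3) are $0.400695\ldots$ and $0.482781\ldots$. These are the values of $S_3(2)$ and $\lim_{c\downarrow2}S_3(c)$ proved by Zaytsev and Bellec (2026). Theorem 1 does not cover that case, but the agreement suggests that (2) holds for all $m\ge2$.

### 2.3 Arbitrary Coefficients

Between integers, a second atom inside the cluster can exploit the fractional part of $c$. The gain is asymptotically a linear interpolation.

**Theorem 2 (Real Coefficients).** *If $c\to\infty$ and $(k-c)/\log c\to\infty$, then*
$$S_k(c)=\max_{0\le q\le1}\ q\,\big[\Pi_m(q)+f\,\pi_{m+1}(q)\big]+o(1/k).$$

## 3. Applications

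**Prediction from a Sample Mean.** The event that $X_0$ exceeds $t$ times the mean of $X_1,\dots,X_k$ is (1) with $c=k/t$. Theorem 1 therefore gives the best distribution-free bound whenever $t>1$ and $k/t$ is a large integer. Its size is as follows.

**Corollary 1 (Markov's Inequality with an Estimated Mean).** *Fix $\delta>0$. As $c\to\infty$, uniformly in $k\ge(1+\delta)c$,*
$$(k+1)S_k(c)=c-(1+o(1))\sqrt{c\,(1-c/k)\log c}.$$

Setting $c=k/t$ gives the formula in the Introduction. In particular, for large $k$, the worst-case probability with an estimated mean is strictly below the bound $1/t$ for a known mean.

**Shares above a Quota.** An observation wins at $c=m$ exactly when it exceeds a fraction $1/(m+1)$ of the total. This gives another reading of (2).

**Corollary 2 (Expected Number of Large Shares).** *Let $m\ge m_0$ and $n\ge m+2$. Among $n$ i.i.d. nonnegative quantities, the supremum of the expected number that exceed $1/(m+1)$ of their total is*
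$$\max_{0<q\le1}\ \mathbb E\big[\min\{Z,m\}\,\mathbf 1\{Z\le m+1\}\ \big|\ Z\ge1\big],\qquad Z\sim\mathrm{Bin}(n,q).$$

**Jumps and Plateaus.** Zaytsev and Bellec (2026) find staircase behavior in $S_2$ and $S_3$. Jumps and plateaus persist, in growing numbers, for large $k$.

**Corollary 3 (Discontinuities of $S_k$).** *For every integer $m$ with $m_0\le m<k$, the function $S_k$ jumps immediately to the right of $m$ and is constant on $(m,m+1/(8m)]$. Hence it has at least $k-m_0$ discontinuities.*

## 4. Conclusion

We determine the largest probability that $c$ times one nonnegative observation exceeds the sum of $k$ independent copies, for all large integers $c$ and all $k>c$. The self-similar construction is optimal throughout this range, and the proof requires no computer calculation.

The results have two limitations. The constant $m_0$ produced by the proof is very large, and we have not computed it. Formula (2) therefore remains open for general small $m$, including $m=2$ with $k\ge4$. In addition, away from the integers and the adjacent plateaus, we determine $S_k(c)$ only asymptotically.

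# Appendix

Throughout, $m$ exceeds a sufficiently large absolute constant. All estimates are uniform in $k>m$, in $f\in[0,1)$, and in the laws involved. Put
$$\lambda=nq,\qquad \varepsilon=m^{-1/20},\qquad \gamma=m^{-1/2},\qquad \eta=\frac{1-\varepsilon}{c},\qquad \iota=\mathbf 1\{f=0\},$$
$$\psi(q)=\lambda\left[\Pi_m-\frac{\iota\,\pi_m}{m+1}\right],\qquad V^*=\sup_{0<q\le1}\frac{\psi(q)}{1-(1-q)^n}.$$
The last ratio tends to $1$ as $q\to0$, and Lemma A.2 gives $V^*>1$, so the supremum is attained. Theorem 1 asserts that $\overline V=V^*$ when $f\le1/(8m)$.

We use the inequalities of Chernoff, Hoeffding and Bernstein, Wald's identity, and the following two results.

* **Binomial medians** (Kaas and Buhrman 1980). If $\ell<\lfloor kq\rfloor$, then $\Pi_\ell(q)\le1/2$.
* **Kolmogorov–Rogozin inequality** (Rogozin 1961). Let $Q(\xi,h)=\sup_x\mathbb P(x\le\xi\le x+h)$. There is an absolute constant $C_0$ such that, for independent $\xi_i$ and $0<h\le h'$,
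$$Q\Big(\sum_i\xi_i,\ h'\Big)\le C_0\,\frac{h'}{h}\Big(\sum_i\big(1-Q(\xi_i,h)\big)\Big)^{-1/2}.$$

Given a positive random variable $Y$, we write $Y_0,Y_1,\dots$ for independent copies and set $W_j=Y_1+\dots+Y_j$.

## A.1 The Lower Bound

**Lemma A.1.** $\overline V\ge V^*$.

*Proof.* Let $Y$ be uniform on $\{1-(m+1)^{-i}:N<i\le2N\}$, with $N$ large. Then $W_j<cY_0$ surely for $j<m$, and also for $j=m$ if $f>0$.

If $f=0$, then $W_m<mY_0$ whenever $Y_i<Y_0$ for some $i\le m$, because then $1-Y_i\ge(m+1)(1-Y_0)$. The probability of this event tends to $m/(m+1)$ as $N\to\infty$.

Fix $q$ and a law $\nu$. Let $X$ be drawn as $Y$ with probability $q$, and otherwise as $a$ times a draw from $\nu$. Samples consisting only of draws of the second kind contribute $(1-q)^nV(\nu)$ to the expected number of winners. The strict inequalities above persist as $a\downarrow0$. Letting $a\downarrow0$ and then $N\to\infty$, Fatou's lemma gives
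$$\overline V\ge\psi(q)+(1-q)^nV(\nu).$$
Take the supremum over $\nu$ and rearrange. ∎

## A.2 Binomial Estimates

For $0<q<1$ and $0\le j<k$,
$$\frac{\pi_j}{\pi_{j+1}}=\frac{(j+1)(n-\lambda)}{(k-j)\lambda},\qquad \frac{d}{d\lambda}(\lambda\Pi_j)=\Pi_j-(j+1)\pi_{j+1}. \tag{A.1}$$
The ratio increases in $j$ and decreases in $q$, and $\lfloor\lambda\rfloor$ is a mode. If $\lambda\le m+1$, Chebyshev's inequality shows that a mode has probability at least $1/(8\sqrt m)$. In particular, $(m+1)\pi_{m+1}>10$ at $\lambda=m+1$.

Let $q_1$ be the smallest $q$ with $(m+1)\pi_{m+1}(q)=10$. Define
$$\lambda_1=nq_1,\qquad d=m+1-\lambda_1>0,\qquad g_1=\lambda_1\Pi_m(q_1),$$
$$\beta=\lambda_1\pi_m(q_1),\qquad \rho=\frac{\pi_{m+1}(q_1)}{\pi_m(q_1)}.$$
Since $n-\lambda_1=k-m+d$, identity (A.1) gives
$$\beta=\frac{10(n-\lambda_1)}{k-m},\qquad \frac1\rho=\Big(1+\frac d{\lambda_1}\Big)\Big(1+\frac d{k-m}\Big). \tag{A.2}$$

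**Lemma A.2.**

1. *We have $2\le d\le2\sqrt{m\log m}$, $\ d^2\le(2(k-m)+3d)\log m$, and $10\le\beta\le110\log m$.*
2. *If $q\le q_1$, then*
$$\pi_{m+1}\le(1-\gamma)\pi_m,\qquad 1-\Pi_m\le\pi_{m+1}/\gamma\le10\gamma,\qquad \pi_m\le110(\log m)/m.$$
*If also $\lambda\ge m-2m^{0.6}$, then $\pi_m\le5m^{0.6}\pi_{m+1}$ and $\pi_{m+1}\ge e^{-m^{0.7}}$.*
3. *We have $g_1\ge\lambda_1-10\sqrt m\ge m-m^{0.6}$ and $V^*\ge g_1+1$.*

*Proof.* At $q_1$, the binomial variance $\sigma^2$ is at most $\min\{m+1,\ k-m+d\}$, and $m+1$ exceeds the mean by at least $d$. Since $\pi_{m+1}(q_1)\ge1/m$, Bernstein's inequality gives $d^2\le(2\sigma^2+d)\log m$. Both upper bounds on $d$ follow. The second implies $d/(k-m)\le5\log m$. Thus $1/\rho\le11\log m$, which gives the bounds on $\beta$ and $\pi_m(q_1)$.

The mode at $q_1$ lies at most $d+1$ steps below $m+1$. By monotonicity of the ratios in (A.1),
$$\rho^{-(d+1)}\ge\sqrt m/80.$$
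Because $1/\rho\le(1+d)^2$, this forces $d\ge2$. Because $d\le2\sqrt{m\log m}$, it also forces $\rho\le1-\gamma$.

For $q\le q_1$ and $j\ge m$, we therefore have $\pi_{j+1}\le\rho\pi_j$. Also, $\pi_m$ and $\pi_{m+1}$ increase on $(0,q_1]$, since $kq_1<m$. This proves the first three bounds in part 2. The other two follow from (A.1) and from
$$\pi_{m+1}(q)\ge\frac{10}{m+1}\,(\lambda/\lambda_1)^{m+1}\qquad(q\le q_1). \tag{A.3}$$

The bound on $g_1$ follows from parts 1 and 2. Finally, (A.3) gives $(m+1)\pi_{m+1}\ge5$ for $\lambda\in[\lambda_1-\frac12,\lambda_1]$. By (A.1), $\lambda\Pi_m\ge g_1+2$ at $\lambda=\lambda_1-\frac12$. At that point, $\psi\ge\lambda\Pi_m-1$. ∎

**Lemma A.3 (Supporting Lines).** *Let $\ell\ge m-3\varepsilon m$ be an integer.*

1. *If $q\le q_1$, then $\Pi_\ell\le\Pi_m+\pi_{m+1}(\ell-m)^+-\pi_m(m-\ell)^+$.*
2. *If $q\ge q_1$, then $\lambda\Pi_\ell\le g_1+\beta(\ell-m)$.*

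*Proof.* For part 1, if $\ell+1\ge\lfloor\lambda\rfloor$, the claim holds because $\pi_j$ decreases beyond the mode. Otherwise $\ell<\lfloor kq\rfloor$, so $\Pi_\ell\le1/2$. The right-hand side is then at least $1-10\gamma-330\varepsilon\log m\ge1/2$.

For part 2, let $F(\ell)=\max_{q\in[q_1,1]}\lambda\Pi_\ell(q)$. There are three ranges.

*Suppose $\ell\le m$.* By (A.1), $\Pi_\ell/\pi_{\ell+1}$ increases in $\ell$ and decreases in $q$. For $q\in[q_1,1)$, it is therefore at most $(m+1)/10<\ell+1$. Hence $\lambda\Pi_\ell$ decreases on $[q_1,1]$. Part 1 at $q_1$ gives the claim, and $F(m)=g_1$.

*Suppose $m<\ell\le m+0.9(k-m)$.* Let $q$ attain $F(\ell)$. Then $q<1$ and $F(\ell)-F(\ell-1)\le\lambda\pi_\ell(q)$. If $q=q_1$, this is at most $\beta$. If $q>q_1$, the first-order condition gives $(\ell+1)\pi_{\ell+1}=\Pi_\ell\le1$. By (A.1) and (A.2),
$$\lambda\pi_\ell\le\frac{n-\lambda}{k-\ell}\le\beta.$$
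The claim follows by induction on $\ell$.

*Suppose $\ell>m+0.9(k-m)$.* By (A.2), $1-\rho\ge d/(n-\lambda_1)$. Summing the geometric bound on the tail gives
$$\lambda_1-g_1\le\frac{10}{1-\rho}\le5(n-\lambda_1).$$
Thus $g_1+\beta(\ell-m)\ge g_1+9(n-\lambda_1)\ge n\ge F(\ell)$. ∎

## A.3 Renewal Estimates

In this section, $Y$ takes values in $[1-\varepsilon,1+\varepsilon]$. Define
$$L=\max\{j\ge0:W_j<cY_0\},\qquad w=cY_0-W_L,\qquad D=cY_0-W_m,$$
$$A=\mathbb E(L-m)^+,\qquad B=\mathbb E(m-L)^+.$$
Note that $|L-m|\le3\varepsilon m$ and $B\ge\mathbb P(D\le0)$.

**Lemma A.4.** *We have $\mathbb E[L\mid Y_0]\ge cY_0/\mathbb EY-1$, and*
$$\mathbb E\min\{w,\tfrac12\}\le(c-\mathbb EL)\,\mathbb EY=(f+B-A)\,\mathbb EY.$$
*In particular, $\mathbb EL\le c$.*

*Proof.* Given $Y_0$, the index $L+1$ is a bounded stopping time. Let $R=W_{L+1}-cY_0=Y_{L+1}-w\ge0$. Wald's identity gives
$$\mathbb EY\cdot\mathbb E[L+1\mid Y_0]=cY_0+\mathbb E[R\mid Y_0],$$
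which proves the first claim.

Given $L$ and $Y_0,\dots,Y_L$, the variable $Y_{L+1}$ has the law of $Y$ conditioned on $Y\ge w$. If $w\le1-\varepsilon$, the conditional mean of $R$ is $\mathbb EY-w$. Otherwise, $R\le2\varepsilon\le\mathbb EY-\frac12$. Hence $\mathbb ER\le\mathbb EY-\mathbb E\min\{w,\frac12\}$. Substituting this into Wald's identity proves the second claim. ∎

The next lemma is what makes the upper bound exact.

**Lemma A.5 (Ties).** *Suppose $f\le1/(8m)$, and let $\Delta=\mathbb P(D\le0)-\iota/(m+1)$. Then $\Delta\ge0$, and*
$$B-(1-\gamma)A\ge\frac{\iota+\Delta}{m+1}, \tag{A.4}$$
$$\Delta+\mathbb P(0<D\le\eta)\ge m^{-8}. \tag{A.5}$$

*Proof.* Call $(Y_0,\dots,Y_m)$ the *block*, and let $\bar Y$ be its average. Set
$$D_i=(m+1)(Y_i-\bar Y)+fY_i,\qquad K=\#\{i:D_i\le0\}.$$
Each $D_i$ has the law of $D=D_0$, and $K\ge1$ if $f=0$. Therefore
$$\Delta\ge\frac{\mathbb E(K-1)^+}{m+1}\ge0. \tag{A.6}$$
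We will also use the implication
$$Y_i\le\bar Y-\frac1{7m^2}\ \Longrightarrow\ D_i\le0. \tag{A.7}$$

We first prove (A.5). Divide $[1-\varepsilon,1+\varepsilon]$ into $m^2$ equal cells. Consider the cells up to and including the first at which the cumulative probability reaches $1/m$. One of them has probability at least $m^{-3}$, and the mass to its left is less than $1/m$.

With probability at least $m^{-6}/3$, both $Y_0$ and $Y_1$ lie in this cell and no entry of the block lies to its left. On this event,
$$D_0,\ D_1\le2\varepsilon(m+1)/m^2+f(1+\varepsilon)\le\eta.$$
The smallest entry of any block also has $D_i\le\eta$. By symmetry, $(m+1)\mathbb P(D\le\eta)\ge1+m^{-6}/3$, which implies (A.5).

We now prove (A.4). It is immediate if its left-hand side is at least $2/(m+1)$, so suppose otherwise. Lemma A.4 then gives
$$\mathbb E\min\{w,\tfrac12\}\le3/m,\qquad A\le3\gamma,\qquad B\le4\gamma. \tag{A.8}$$
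Here the bound on $A$ uses $B-A\ge-f$. It suffices to show that $A\le\Delta/2$, because then
$$B-A\ge\mathbb P(D\le0)-\frac\Delta2=\frac{\iota}{m+1}+\frac\Delta2.$$

*Step 1: Few values lie appreciably below the median.* On $\{L=m\}$, we have $w=D>0$. By (A.8),
$$\mathbb P(0<D\le30/m)\ge1-7\gamma-0.1\ge7/8.$$
Let $u$ be a median of $Y$, and let $I=[cu-30/m,\ cu)$. Given any value of $W_m$ outside $I$, the variable $D$ lies outside $(0,30/m]$ with probability at least $1/2$. Hence $\mathbb P(W_m\in I)\ge3/4$.

Call a value $y$

* *low* if $u-\frac1{10m}\le y<u-\frac{30}{m^2}$,
* *very low* if $y<u-\frac1{10m}$,
* *high* if $y>u+\frac1{2m}$.

Let $p_1,p_2,p_3$ be the respective probabilities.

If $Y_0$ is low and $W_m\in I$, then $-0.2<D<0$. In that case, $L=m-1$ and $w=D+Y_m>\frac12$. By (A.8), $\frac34p_1\le6/m$, so $mp_1\le8$.

An interval of length $1/(10m)$ either contains no very low value or lies strictly below $u$. Thus $1-Q(Y,\frac1{10m})\ge\min\{p_2,\frac12\}$. Since $Q(W_m,30/m)\ge3/4$, the Kolmogorov–Rogozin inequality bounds $mp_2$ by an absolute constant.

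Consequently, there is an absolute $b>0$ with $(1-p_1-p_2)^{m+1}\ge b$.

*Step 2: The contribution to $A$ when $Y_0$ is high.* Condition on the block having no low or very low entry. Its entries remain independent. Each is high with probability at least $p_3$, and at most $u$ with probability at least $0.49$.

The first half of the block then contains a high entry with probability at least $\frac14\min\{1,mp_3\}$. Independently, the second half contains at least $m/5$ entries not exceeding $u$ with probability at least $\frac12$.

When both events occur, $K\ge m/93$. Indeed, if $\bar Y\ge u+1/(7m^2)$, then (A.7) gives $K\ge m/5$. Otherwise, the high entry gives
$$\sum_i(\bar Y-Y_i)^+=\sum_i(Y_i-\bar Y)^+\ge\frac1{2m}-\frac1{7m^2}.$$
Each term on the left is at most $31/m^2$. By (A.7), the terms with $D_i>0$ are at most $1/(7m^2)$. Hence $31K/m^2\ge1/(3m)$, as claimed.

By (A.6), $\Delta\ge(b/800)\min\{1,mp_3\}$. If $mp_3>1$, then (A.8) gives $A\le\Delta/2$, and we are done. Otherwise,
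$$\mathbb E\big[(L-m)^+;\ Y_0\text{ high}\big]\le3\varepsilon mp_3\le\Delta/4.$$

*Step 3: The contribution to $A$ when $Y_0$ is not high.* In this case, $L>m$ requires $W_{m+1}<mu+0.51$, and hence
$$\sum_{i=1}^{m+1}(u-Y_i)>0.45.$$
Entries that are not very low contribute at most $0.15$ in total. Each very low entry contributes at most $2\varepsilon$. So at least $r=\lceil0.15/\varepsilon\rceil$ entries are very low. Since $mp_2$ is bounded and $r$ grows as a power of $m$,
$$\mathbb E\big[(L-m)^+;\ Y_0\text{ not high}\big]\le3\varepsilon m\,\frac{((m+1)p_2)^r}{r!}\le p_2^2.$$

On the other hand, with probability at least $\binom{m+1}2p_2^2b$, the block has exactly two very low entries and no low entry. On that event,
$$\bar Y\ge u-\frac{4\varepsilon+30/m}{m+1}\ge u-\frac1{20m},$$
so $K\ge2$ by (A.7). By (A.6), $\Delta\ge bmp_2^2/2\ge4p_2^2$.

Steps 2 and 3 together give $A\le\Delta/2$. ∎

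## A.4 Reduction to One Scale

**Lemma A.6.** *Suppose $V(\mu)\ge m-m^{0.6}$. Then there exist $q$ with $\lambda\ge m-2m^{0.6}$, a number $v\in[0,1]$, and a random variable $Y\in[1-\varepsilon,1+\varepsilon]$ such that*
$$V(\mu)\le\Lambda+(1-q)^n\,\overline V+v\,e^{-m^{0.8}}, \tag{A.9}$$
*where*
$$\Lambda=\begin{cases}\lambda\big[\Pi_m+\pi_{m+1}A-\pi_mB-\pi_m\,v\,\mathbb P(0<D\le\eta)\big]&\text{if }q\le q_1,\\[2pt] g_1+\beta f&\text{if }q>q_1.\end{cases}$$

*Proof.* *Step 1: Choosing the scale.* Winners are positive, so $n\mu((0,\infty))\ge m-m^{0.6}$. Since $V$ is invariant under scaling, we may assume that
$$n\mu([1,\infty))\ge m-2m^{0.6}\ge n\mu((1,\infty)).$$
The expected number of winners not exceeding $1$ is then at least $m^{0.6}$. There are at most $m+1$ winners, and a winner not exceeding $1$ forces $\sum_iX_i<c+1$. The last event therefore has probability at least $1/m$.

Let $M=n\,\mathbb E\min\{X_0,2\}$. If $M>c+1$, Chernoff's inequality bounds the same probability by $\exp(-(M-c-1)^2/(4M))$. Thus $M\le m+m^{0.6}$.

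Call an observation *large* if it is at least $1-\varepsilon$, and *small* otherwise. Let $q$ be the probability of being large. Let $Y$ have the law of $\min\{X_0,1+\varepsilon\}$ given that $X_0$ is large. Then $\lambda\ge m-2m^{0.6}$ and $\lambda\,\mathbb EY\le M$, so
$$\mathbb EY\le1+4m^{-0.4},\qquad \lambda\le(1+2\varepsilon)m.$$
By Lemma A.4 and the definition of $L$,
$$\mathbb E[L\mid Y_0]\ge m+\tfrac12\varepsilon m\quad\text{and}\quad L\ge m-1\qquad\text{on }\{Y_0=1+\varepsilon\}. \tag{A.10}$$

*Step 2: Small winners.* Samples with no large observation contribute at most $(1-q)^n\overline V$ to $V(\mu)$.

Call a small observation *visible* if it exceeds $\eta$. Let $s$ be the probability of being visible given small, with $s=0$ if $q=1$. Define
$$v=1-(1-s)^{k-m}\ge\tfrac12\min\{1,(k-m)s\}.$$
Suppose that the sample contains a large observation and a small winner. That winner must be visible, and fewer than $c(1-\varepsilon)$ observations can be at least $1$.

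By Chernoff's inequality, the probability that fewer than $c(1-\varepsilon)$ of $k$ observations are at least $1$ is at most $e^{-\varepsilon^2m/8}$. We may either sum over the $n$ indices or use the bound of $m+1$ winners. Since $n\le(m+2)(k-m)$, the expected number of these small winners is at most
$$\min\{ns,\ m+1\}\,e^{-\varepsilon^2m/8}\le2(m+2)\,v\,e^{-\varepsilon^2m/8}\le v\,e^{-m^{0.8}}.$$

*Step 3: Large winners.* Let $G(y)$ be the probability that $X_0$ wins, given that it is large and that its truncated value is $Y_0=y$. Large winners contribute $\lambda\,\mathbb EG(Y_0)$. It remains to bound this by $\Lambda$.

Let $y<1+\varepsilon$, so that $X_0=y$. The number $j$ of other large observations has probabilities $\pi_j$, and their truncated values are independent copies of $Y$. Winning requires $j\le L$. When $j=m$, a visible observation is present with probability $v$, independently of the large values, and winning then requires $D>\eta$. Therefore
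$$G(y)\le\mathbb E\big[\Pi_L-\pi_m\,v\,\mathbf 1\{0<D\le\eta\}\ \big|\ Y_0=y\big]. \tag{A.11}$$

Suppose $q\le q_1$. By (A.11) and Lemma A.3,
$$G(y)\le\mathbb E\big[\Pi_m+\pi_{m+1}(L-m)^+-\pi_m(m-L)^+-\pi_m\,v\,\mathbf 1\{0<D\le\eta\}\ \big|\ Y_0=y\big].$$
This also holds at $y=1+\varepsilon$. There, by (A.10) and Lemma A.2, the right-hand side is at least
$$\Pi_m+\pi_{m+1}\big(\tfrac12\varepsilon m-10m^{0.6}\big)\ge\Pi_m+\pi_{m+1}/\gamma\ge1.$$
Averaging over $y$ gives the claim.

Suppose $q>q_1$. By (A.11) and Lemma A.3,
$$\lambda G(y)\le g_1+\beta\big(\mathbb E[L\mid Y_0=y]-m\big).$$
This too holds at $y=1+\varepsilon$, where the right-hand side is at least $m-m^{0.6}+5\varepsilon m\ge\lambda$. Averaging and using $\mathbb EL\le c$ gives the claim. ∎

## A.5 Proof of Theorem 1

Let $f\le1/(8m)$, and consider any $\mu$ with $V(\mu)\ge V^*$. By Lemma A.2, Lemma A.6 applies. The last two terms of (A.9) tend to zero as $m\to\infty$, since $(1-q)^n\le e^{-\lambda}$ and $\overline V\le m+1$.

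If $q>q_1$, then $\beta f\le110(\log m)/(8m)$, so (A.9) gives $V(\mu)<g_1+1\le V^*$. This is a contradiction. Hence $q\le q_1$.

By Lemmas A.2 and A.5,
$$\begin{aligned}\Lambda&\le\lambda\Pi_m-\lambda\pi_m\big[B-(1-\gamma)A+v\,\mathbb P(0<D\le\eta)\big]\\&\le\psi(q)-\frac{\lambda\pi_m\,v}{m+1}\big[\Delta+\mathbb P(0<D\le\eta)\big]\\&\le\psi(q)-\tfrac12\,v\,m^{-8}e^{-m^{0.7}}.\end{aligned}$$
The subtracted term is at least $v\,e^{-m^{0.8}}$. Thus (A.9), the definition of $V^*$, and Lemma A.1 give
$$V(\mu)\le\psi(q)+(1-q)^n\overline V\le V^*+(1-q)^n(\overline V-V^*)\le V^*+\tfrac12(\overline V-V^*).$$
The final bound also holds for every $\mu$ with $V(\mu)<V^*$. Taking the supremum over $\mu$ yields $\overline V\le V^*$. With Lemma A.1, this proves (2) and (3). ∎

## A.6 Proof of Theorem 2

Let $U(q)=\lambda(\Pi_m+f\pi_{m+1})$ and $U^*=\max_qU(q)\ge g_1$. We must show that $\overline V=U^*+o(1)$.

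By Lemma A.2 and the assumption on $k$, we have $d/(k-m)\to0$. Hence $\rho\to1$ by (A.2), and
$$g_1+\beta f\le U(q_1)+10(1/\rho-1)=U(q_1)+o(1). \tag{A.12}$$

For the upper bound, suppose $V(\mu)\ge U^*$ and apply Lemma A.6. If $q\le q_1$, then $\pi_m\ge\pi_{m+1}$ and $A-B\le f$, so $\Lambda\le U(q)$. If $q>q_1$, use (A.12). In both cases, $V(\mu)\le U^*+o(1)$.

For the lower bound, write $U=(1-f)\lambda\Pi_m+f\lambda\Pi_{m+1}$. Lemma A.3 gives $U\le g_1+\beta f$ on $[q_1,1]$. By (A.12), we can therefore choose
$$q\le q_1\quad\text{with}\quad U(q)\ge U^*-o(1). \tag{A.13}$$
At this $q$, we have $\lambda\pi_{m+1}\le10$ and $\pi_m=o(1)$. Put $a=m^{-1/4}$. If $f\le a$, then Lemma A.1 gives
$$\overline V\ge\psi(q)\ge U(q)-10a-\pi_m\ge U^*-o(1).$$

If $f>a$, let $Y=1+\xi/c$, where $\xi$ is Bernoulli with mean $f-a$. Let $X$ be drawn as $Y$ with probability $q$, and equal $0$ otherwise. By Hoeffding's inequality, $\xi_1+\dots+\xi_{m+1}<cf$ with probability $1-o(1/m)$. On this event, $W_m<c\le cY_0$. If also $\xi_0=1$, then $W_{m+1}<c+1=cY_0$. Hence
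$$\overline V\ge\big(1-o(1/m)\big)\,\lambda\big[\Pi_m+(f-a)\pi_{m+1}\big]\ge U^*-o(1).\qquad∎$$

## A.7 Proofs of Corollaries 1–3

For Corollary 1, note that $U(q)\le\lambda$. Theorem 2, (A.13) and Lemma A.2 then give
$$\lambda_1-10\sqrt m-o(1)\le\overline V\le\lambda_1+o(1).$$
Thus $\overline V=c-d+O(\sqrt c)$. The variance $\sigma^2=kq_1(1-q_1)$ is asymptotic to $c(1-c/k)$, which has order $c$. Since $d\le2\sqrt{m\log m}$, Stirling's formula gives
$$\frac{10}{m+1}=\pi_{m+1}(q_1)=\frac{1+o(1)}{\sigma\sqrt{2\pi}}\,e^{-d^2/(2\sigma^2)}.$$
Taking logarithms yields $d=(1+o(1))\,\sigma\sqrt{\log c}$, as required.

Corollary 2 follows from (2) and the identity $nq\,\pi_j(q)=(j+1)\,\mathbb P(Z=j+1)$.

For Corollary 3, constancy is (3). Since $k>m$, the maximum in (2) is attained at some $q<1$, where $\pi_m(q)>0$. The right-hand side of (3) is therefore strictly larger than that of (2). ∎
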